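\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\FP}{\mathrm{FP}}
\renewcommand{\L}{\Lambda}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\l{{\lambda}}

\begin{document}
\title{Coherence of Kumjian-Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the Kumjian-Pask algebra of a finite strongly connected $k$-graph is coherent, then the spectral radii of its vertex matrices are powers of a single number. We decide coherence completely for the coaligned graphs in this class and for tensor products of Leavitt path algebras of finite graphs; in particular, $L_2\otimes L_2$ is not coherent.
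\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra of a finite graph \cite{AA,AMP} is usually far from noetherian, but its finitely generated ideals are very well behaved. The algebra is hereditary \cite{AMP}, its finitely generated one-sided ideals are principal \cite{AMT}, and it remains coherent when central indeterminates are adjoined \cite{AC}. Coherence is what makes the finitely presented modules an abelian category, and it is a standard hypothesis in algebraic $K$-theory. For example, the $K$-groups of a Leavitt path algebra with regular supercoherent coefficients were computed in \cite{ABC}, and Ara and Corti\~nas \cite{AC} studied tensor products by using a second Leavitt path algebra as the coefficient ring.

Higher-rank graphs were introduced by Kumjian and Pask \cite{KP}, and the corresponding analogues of Leavitt path algebras by Aranda Pino, Clark, an Huef and Raeburn \cite{ACHR}. These Kumjian-Pask algebras include the Laurent polynomial rings in several variables, so they need not be hereditary. That example does not rule out coherence, and we ask which of them are coherent. To our knowledge the answer has not been known even for the tensor square of the Leavitt algebra $L_2=L_K(1,2)$.

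We show that coherence is a severe restriction on a finite strongly connected $k$-graph. It forces the shift maps on the infinite path space to have nested fibres, up to a bounded delay, and this in turn forces the spectral radii of the $k$ vertex matrices to generate a cyclic group. The second condition can be read off the skeleton, so it excludes all factorization rules at once. For coaligned graphs and for tensor products we obtain necessary and sufficient conditions. We do not obtain such a condition for every finite strongly connected $k$-graph; Remark~\ref{gap} describes the case that remains.

After some background, we construct in \S\ref{secrank} a rank function for projective modules over the degree-zero subalgebra. In \S\ref{secshift} we use it to analyze the annihilator of one explicit element, and deduce the statement about fibres (Theorem~\ref{fibres}). The restriction on the spectral radii is Theorem~\ref{radii}. In \S\ref{secper} we prove that the algebra is coherent whenever the periodicity group has rank at least $k-1$. The two classifications, Theorems~\ref{coaligned} and~\ref{tensor}, are in \S\ref{secex}. The second also shows that $L_2^{\otimes k}$ has a module of type $\FP_{k-1}$ which is not of type $\FP_k$, for every $k\geq 2$.

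\section{Background}

Throughout, $K$ is a field of any characteristic, $0\in\N$, and $e_1,\dots,e_k$ are the generators of $\N^k$. Modules are right modules unless we say otherwise.

\subsection{Higher-rank graphs}

A \emph{$k$-graph} \cite{KP} is a countable category $\L$ with a functor $d:\L\to\N^k$ such that every $\l$ of degree $m+n$ factors in exactly one way as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put $\L^n:=d^{-1}(n)$, identify $\L^0$ with the set of objects, and write $v\L^nw$ for the paths of degree $n$ with range $v$ and source $w$. Our $k$-graphs are nonempty and have no sources, so that every $v\L^n$ is nonempty. We call $\L$ \emph{finite} if every $\L^n$ is finite, and \emph{strongly connected} if every $v\L w$ is nonempty.

An infinite path $x\in\L^\infty$ is a compatible family of segments $x(p,q)\in\L^{q-p}$, indexed by $p\leq q$ in $\N^k$. Its range is $r(x):=x(0,0)$, and each vertex is the range of some infinite path. The shifts are given by $(\sigma^nx)(p,q)=x(p+n,q+n)$. The fibre of $\sigma^n$ over $x$ consists of the distinct paths $\l x$ with $\l\in\L^nr(x)$; see \cite[\S2]{KP}.

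When $\L$ is finite, the vertex matrices $M_i(v,w):=|v\L^{e_i}w|$ commute, and $M^n:=\prod_iM_i^{n_i}$ has entries $|v\L^nw|$. We write $\rho_i$ for the spectral radius of $M_i$, and $\rho^l:=\prod_i\rho_i^{l_i}$. The common eigenvectors in the next lemma come from \cite{HLRS}; we repeat the argument because we need to know their field of definition.

\begin{lemma}\label{PF}
Let $\L$ be a finite strongly connected $k$-graph. There are a column vector $\kappa$ and a row vector $\xi$, both with positive entries, such that
\[
M^n\kappa=\rho^n\kappa\quad\text{and}\quad \xi M^n=\rho^n\xi\quad\text{for all $n\in\N^k$.}
\]
We can arrange that $\sum_v\kappa_v=1$ and that the $\xi_v$ are algebraic integers in the number field $F:=\QQ(\rho_1,\dots,\rho_k)$. Moreover $\rho_i\geq1$ for all $i$, and every $\L^nv$ is nonempty.
\end{lemma}

\begin{proof}
Some finite sum $Q$ of matrices $M^n$ has only positive entries. Its left and right Perron eigenspaces are lines spanned by positive vectors $\xi$ and $\kappa$. Each $M_i$ commutes with $Q$ and so preserves these lines, and the eigenvalue of a nonnegative matrix at a positive eigenvector is its spectral radius.

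Any solution of the equations $\xi'M_i=\rho_i\xi'$ lies in the left Perron eigenspace of $Q$. These equations have coefficients in $F$, so a positive multiple of $\xi$ has entries in $F$, and we can clear denominators. Since $M_i$ has no zero row, looking at the smallest entry of $\kappa$ gives $\rho_i\geq1$. Then $\xi M^n=\rho^n\xi$ shows that $M^n$ has no zero column.
\end{proof}

\subsection{Kumjian-Pask algebras}

Let $\L$ be a finite $k$-graph. The algebra $A=\KP_K(\L)$ is the universal $K$-algebra generated by elements $s_\l$ and $s_\l^*$ for $\l\in\L$, with $s_v=s_v^*=:p_v$ for $v\in\L^0$, subject to the following relations:
\begin{enumerate}
\item[(KP1)] the $p_v$ are mutually orthogonal idempotents;
\item[(KP2)] $s_\l s_\mu=s_{\l\mu}$ and $s_\mu^*s_\l^*=s_{\l\mu}^*$ when $s(\l)=r(\mu)$;
\item[(KP3)] $s_\l^*s_\mu=\delta_{\l,\mu}p_{s(\l)}$ when $d(\l)=d(\mu)$;
\item[(KP4)] $p_v=\sum_{\l\in v\L^n}s_\l s_\l^*$ for all $v$ and $n$.
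\end{enumerate}
It has identity $\sum_vp_v$, and for $k=1$ it is a Leavitt path algebra.

We use two results from \cite{ACHR}. By \cite[Theorem~3.4]{ACHR}, the $p_v$ are nonzero and $A$ is $\Z^k$-graded, with $A_l$ spanned by the $s_\l s_\mu^*$ such that $d(\l)-d(\mu)=l$. The graded-uniqueness theorem \cite[Theorem~4.1]{ACHR} says that a graded homomorphism out of $A$ which kills no $p_v$ is injective.

Let $W$ be the vector space with basis $\L^\infty\times\Z^k$. The formulas
\[
s_\l(x,l)=(\l x,l+d(\l))\quad\text{and}\quad s_\l^*(\l x,l)=(x,l-d(\l))\qquad(r(x)=s(\l)),
\]
with all other basis vectors sent to $0$, make $W$ a graded left $A$-module. This is a graded version of the infinite-path representation in \cite[\S3]{ACHR}. Its annihilator is a graded ideal containing no $p_v$, so $W$ is faithful.

The elements that matter most to us are
\[
t_n:=\sum_{\l\in\L^n}s_\l^*\in A_{-n}\qquad(n\in\N^k).
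\]
Unique factorization and (KP3) give
\begin{equation}\label{tn}
t_mt_n=t_{m+n},\qquad t_ns_\l=p_{s(\l)}\ \text{ for $\l\in\L^n$},\qquad t_n(x,l)=(\sigma^nx,l-n).
\end{equation}
If $\L$ is strongly connected, we can choose $\l_v\in\L^nv$ for each $v$, and then $\sum_vs_{\l_v}$ is a right inverse for $t_n$ of degree $n$. In that case
\begin{equation}\label{onto}
t_nA_l=A_{l-n}\quad\text{for all $l\in\Z^k$.}
\end{equation}

\subsection{Coherent rings}

A ring is \emph{right coherent} if its finitely generated right ideals are finitely presented. Equivalently, every homomorphism between finitely presented modules has finitely generated kernel \cite[\S4G]{Lam}. The property passes to matrix rings, finite products and central localizations. Interchanging $s_\l$ and $s_\l^*$ gives an anti-automorphism of each algebra that we consider, so we need not distinguish left from right coherence.

A module has \emph{type $\FP_n$} if it has a projective resolution whose terms in degrees $0,\dots,n$ are finitely generated. Over a coherent ring, a module of type $\FP_1$ has type $\FP_n$ for every $n$.

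Ara and Corti\~nas proved that $L_K(E)[x_1,\dots,x_r]$ is coherent for every finite graph $E$ and every $r$ \cite[\S6]{AC}. Localizing, we find that
\begin{equation}\label{supercoh}
L_K(E)\otimes K[x_1^{\pm1},\dots,x_r^{\pm1}]\quad\text{is coherent.}
\end{equation}

\section{A rank function}\label{secrank}

In this section and the next two, $\L$ is a finite strongly connected $k$-graph, $A=\KP_K(\L)$ and $R:=A_0$.

\begin{prop}\label{rank}
The kernel, image and cokernel of a homomorphism between finitely generated projective $R$-modules are finitely generated projective. There is a real-valued function $\rk$ on these modules which is additive on short exact sequences and positive on nonzero modules. Each $A_l$ is a finitely generated projective $R$-module, and $\rk A_l=\rho^l$.
\end{prop}

\begin{proof}
For $q\in\N^k$, let $R_q$ be the span of the $s_\l s_\mu^*$ with $\l,\mu\in\L^q$ and $s(\l)=s(\mu)$. By (KP3) these elements are nonzero matrix units, so $R_q$ is a product of matrix algebras over $K$, with one block for each vertex. By (KP4), $R$ is the directed union of the $R_q$. Thus $R$ is von Neumann regular, and finitely generated submodules of projective $R$-modules are direct summands \cite[Theorem~1.11]{G}. This gives the first assertion.

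If $e$ is an idempotent matrix over $R_q$ with blocks $e_v$, put
\[
\rk e:=\rho^{-q}\sum_v\kappa_v\rank e_v.
\]
In $R_{q+n}$, a minimal idempotent from block $v$ of $R_q$ splits into $M^n(v,w)$ minimal idempotents from block $w$, for each $w$. Since $M^n\kappa=\rho^n\kappa$, the number $\rk e$ does not depend on $q$. Idempotent matrices which are equivalent over $R$ are equivalent over some $R_q$. So $\rk$ is a function of the associated projective module, and it is clearly additive and positive.

Now write $l=p-q$ with $p,q\in\N^k$. By (KP3) and (KP4),
\[
A_l=\bigoplus_{\l\in\L^p}s_\l s_\l^*A_l.
\]
Given $\l\in\L^p$, choose $\mu\in\L^qs(\l)$. Left multiplication by $s_\mu s_\l^*$ is an isomorphism of $s_\l s_\l^*A_l$ onto $s_\mu s_\mu^*R$, which has rank $\rho^{-q}\kappa_{s(\l)}$. Hence
\[
\rk A_l=\rho^{-q}\sum_{v,w}M^p(v,w)\kappa_w=\rho^{p-q}.\qedhere
\]
\end{proof}

\section{Coherence and the shift maps}\label{secshift}

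Our main technical result needs only one principal right ideal to be finitely presented.

\begin{theorem}\label{fibres}
Let $\L$ be a finite strongly connected $k$-graph, and let $m,n\in\N^k$ satisfy $\rho^m>\rho^n$. Suppose that the right ideal of $\KP_K(\L)$ generated by $t_m-t_n$ is finitely presented. Then there exists $N\in\N$ such that, for all $j\in\N$ and $x,y\in\L^\infty$,
\begin{equation}\label{nested}
\sigma^{jn}x=\sigma^{jn}y\ \Longrightarrow\ \sigma^{(j+N)m}x=\sigma^{(j+N)m}y.
\end{equation}
\end{theorem}

Until the end of the proof we keep these hypotheses, and write $a:=t_m$, $b:=t_n$ and $h:=m-n$. Then $a$ and $b$ commute, and $h\neq0$ because $\rho^h>1$.

A \emph{chain based at $l\in\Z^k$} is a finitely supported family $(y_i)_{i\in\Z}$ such that
\[
y_i\in A_{l+ih}\quad\text{and}\quad ay_{i+1}=by_i\qquad\text{for all $i$.}
\]
We identify a chain with the sum of its terms. The component of $(a-b)y$ in degree $l-n$ is $a$ times the component of $y$ in degree $l+h$, minus $b$ times the component in degree $l$. So $(a-b)y=0$ if and only if the components of $y$ along each coset of $\Z h$ form a chain.

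\begin{lemma}\label{short}
There exists $w\in\N$ such that every chain based at $l$ is a finite sum of chains based at $l$, each supported in an interval of the form $[i,i+w]$.
\end{lemma}

\begin{proof}
Because $(a-b)A$ is finitely presented, the right ideal $\{y:(a-b)y=0\}$ is finitely generated. Splitting the generators along cosets of $\Z h$, we may assume that they are chains $z^1,\dots,z^r$. Choose $w$ so that each is supported in an interval of length $w$.

A chain $y$ based at $l$ is then a finite sum of products $z^sc$ with $c$ homogeneous. Each product is a chain along a single coset of $\Z h$, and is supported in an interval of length $w$. The products belonging to the coset $l+\Z h$ already add up to $y$.
\end{proof}

We call chains supported in an interval of length $w$ \emph{short}. The next lemma is the only place where we use the inequality $\rho^h>1$, other than to see that $h\neq0$.

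\begin{lemma}\label{ends}
If $y\in A_l$ and $by=0$, then $y$ is a term of a chain.
\end{lemma}

\begin{proof}
Let $B:=\{y\in A_l:by=0\}$. For $j\in\N$, let $C_j$ be the $R$-module of all $(y_{-j},\dots,y_0)$ such that
\[
y_i\in A_{l+ih},\qquad by_0=0,\qquad ay_{i+1}=by_i\ \text{ for $-j\leq i<0$.}
\]
Both modules are finitely generated projective by Proposition~\ref{rank}. The map $\pi:C_j\to B$ which picks out $y_0$ is surjective, because \eqref{onto} allows us to choose $y_{-1},\dots,y_{-j}$ in turn.

Let $D_j$ be the kernel of the map $C_j\to A_{l-jh-m}$ which sends $(y_i)$ to $ay_{-j}$. Then $D_j$ consists exactly of the chains based at $l$ and supported in $[-j,0]$. Since $B/\pi(D_j)$ is a quotient of $C_j/D_j$, Proposition~\ref{rank} gives
\begin{equation}\label{decay}
\rk\big(B/\pi(D_j)\big)\leq\rk(C_j/D_j)\leq\rk A_{l-jh-m}=\rho^{l-m}(\rho^h)^{-j}.
\end{equation}

We claim that $\pi(D_j)=\pi(D_w)$ for $j\geq w$. One inclusion is clear. For the other, write $z\in D_j$ as a sum of short chains, and let $z'$ be the sum of those whose support meets $[0,\infty)$. Then $z'$ is a chain, $z_i'=0$ for $i<-w$, and $z_i'=z_i$ for $i\geq0$. Thus $z'\in D_w$ and $\pi(z')=\pi(z)$, which proves the claim.

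Letting $j\to\infty$ in \eqref{decay} now shows that $B/\pi(D_w)$ has rank $0$. Hence $B=\pi(D_w)$.
\end{proof}

\begin{lemma}\label{kernels}
If $y\in A$ and $b^jy=0$, then $a^{j+w+1}y=0$.
\end{lemma}

\begin{proof}
Let $T$ be the linear span of the terms of all chains. If $(y_i)$ is a chain, then so is $(ay_i)$, and hence $aT\subset T$. The relation $ay_{i+1}=by_i$ shows that $aT=bT$; call this subspace $V$. The same relation gives $a^ry_i=b^ry_{i-r}$ for all $r\in\N$. So $a^{w+1}$ kills the terms of short chains, and Lemma~\ref{short} implies that $a^{w+1}T=0$. Since $b$ is homogeneous, Lemma~\ref{ends} implies that $T$ contains every $y$ with $by=0$.

Suppose that $by\in V$. Then $by=bt$ for some $t\in T$, so $y-t\in T$, and therefore $y\in T$. Thus
\[
by\in V\ \Longrightarrow\ ay\in V.
\]
Because $a$ and $b$ commute, we can apply this implication $j$ times, exchanging one $b$ for an $a$ at each step. So $b^jy=0$ implies $a^jy\in V\subset T$, and then $a^{j+w+1}y=0$.
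\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibres}]
Take $N:=w+1$, and suppose that $\sigma^{jn}x=\sigma^{jn}y=z$. Then $x=\l z$ and $y=\mu z$ for some $\l,\mu\in\L^{jn}r(z)$. By \eqref{tn} we have $b^j(s_\l-s_\mu)=0$, so $t_{(j+N)m}(s_\l-s_\mu)=0$ by Lemma~\ref{kernels}. Applying this element to $(z,0)\in W$ gives $\sigma^{(j+N)m}x=\sigma^{(j+N)m}y$.
\end{proof}

\begin{cor}\label{tails}
Suppose that $\KP_K(\L)$ is coherent and $\rho_i>1$. Then for each $j\in\{1,\dots,k\}$ there exists $N$ such that $\sigma^{e_j}x=\sigma^{e_j}y$ implies $\sigma^{Ne_i}x=\sigma^{Ne_i}y$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{fibres} with $n=e_j$ and with $m$ a large multiple of $e_i$.
\end{proof}

\begin{remark}
Theorem~\ref{fibres} has a precedent in group theory. Bieri and Strebel \cite{BS} showed that a group of type $\FP_2$ which maps onto $\Z$ is an HNN extension with finitely generated base, and that this extension is ascending when the group has no free subgroup of rank two. Lemma~\ref{short} plays the part of their finiteness hypothesis, and the estimate \eqref{decay} gives the one-sided conclusion.
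\end{remark}

\section{The spectral radii}\label{secradii}

The next condition depends only on the vertex matrices.

\begin{theorem}\label{radii}
Let $\L$ be a finite strongly connected $k$-graph and $K$ a field. If $\KP_K(\L)$ is coherent, then $\rho_1,\dots,\rho_k$ generate a cyclic subgroup of $(0,\infty)$.
\end{theorem}

The proof depends on the following arithmetic consequence of \eqref{nested}. Recall that $F=\QQ(\rho_1,\dots,\rho_k)$.

\begin{lemma}\label{perron}
Suppose that $m,n\in\N^k$ and $N\in\N$ satisfy \eqref{nested} for all $j$, $x$ and $y$. Then $\alpha:=\rho^{m-n}$ is an algebraic integer, and $|\tau(\alpha)|\leq\alpha$ for every embedding $\tau:F\to\CC$.
\end{lemma}

\begin{proof}
For a finite set $S\subset\L^\infty$, let $c(S)$ be the column vector whose $v$th entry is the number of paths in $S$ with range $v$. The description of the fibres of $\sigma^p$ gives
\[
c\big((\sigma^p)^{-1}(S)\big)=M^pc(S).
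\]

Fix $x\in\L^\infty$, and let $S_j$ be the fibre of $\sigma^{(j+N)m}$ over $x$. By \eqref{nested}, $S_j$ is a union of fibres of $\sigma^{jn}$. With $c_j:=c(\sigma^{jn}S_j)$, we therefore have
\[
M^{(j+N)m}c(\{x\})=c(S_j)=M^{jn}c_j.
\]
Multiplying on the left by the vector $\xi$ of Lemma~\ref{PF} gives
\begin{equation}\label{count}
\beta\alpha^j=\sum_v\xi_vc_j(v)\quad\text{for all $j\in\N$,}
\end{equation}
where $\beta:=\rho^{Nm}\xi_{r(x)}$ is a positive element of $F$.

The right-hand side of \eqref{count} lies in the ring of integers $\mathcal O_F$. So $\Z[\alpha]$ is contained in the finitely generated abelian group $\beta^{-1}\mathcal O_F$, and $\alpha$ is integral.

Now let $C:=\max_v|\tau(\xi_v)|/\xi_v$. The $c_j(v)$ are nonnegative integers, so applying $\tau$ to \eqref{count} gives
\[
|\tau(\beta)|\,|\tau(\alpha)|^j\leq C\beta\alpha^j\quad\text{for all $j$.}
\]
Since $\tau(\beta)\neq0$, this forces $|\tau(\alpha)|\leq\alpha$.
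\end{proof}

\begin{proof}[Proof of Theorem~\ref{radii}]
Let $\Gamma:=\{\rho^l:l\in\Z^k\}$. Every $\alpha\in\Gamma\cap(1,2]$ has the form $\rho^{m-n}$ with $m,n\in\N^k$ and $\rho^m>\rho^n$. By Theorem~\ref{fibres} and Lemma~\ref{perron}, $\alpha$ is an integer of $F$ whose conjugates all have modulus at most $2$. A number field contains only finitely many such integers. Thus $\Gamma\cap(1,2]$ is finite, and $\Gamma$ is discrete and hence cyclic.
\end{proof}

\begin{remark}
Algebraic integers which dominate their conjugates are familiar in symbolic dynamics from Lind's description of the entropies of Markov shifts \cite{Li}. Lemma~\ref{perron} says that coherence makes each ratio $\rho^m/\rho^n>1$ behave like the spectral radius of an ordinary directed graph.
\end{remark}

\section{Periodic graphs}\label{secper}

We now give a sufficient condition. For a finite strongly connected $k$-graph $\L$, the set
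\[
\Per\L:=\{m-n:m,n\in\N^k\text{ and }\sigma^m=\sigma^n\text{ on }\L^\infty\}
\]
is a subgroup of $\Z^k$, called the \emph{periodicity group} \cite{HLRS}.

\begin{theorem}\label{periodic}
Let $\L$ be a finite strongly connected $k$-graph. If $\Per\L$ has rank at least $k-1$, then $\KP_K(\L)$ is coherent.
\end{theorem}

The central units in the next lemma are algebraic counterparts of unitaries used in \cite{HLRS}.

\begin{lemma}\label{central}
There are central elements $z_l\in A_l$, for $l\in\Per\L$, such that $z_0=1$ and $z_lz_{l'}=z_{l+l'}$.
\end{lemma}

\begin{proof}
Write $l=m-n$ with $\sigma^m=\sigma^n$, and put
\[
z_l:=\sum_{\mu\in\L^m}s_\mu t_ns_\mu s_\mu^*.
\]
If $x=\mu y$ with $\mu\in\L^m$, then $\sigma^nx=\sigma^mx=y$. So \eqref{tn} shows that $z_l$ acts on $W$ by $(x,l')\mapsto(x,l'+l)$. All the assertions follow because $W$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
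Choose a subgroup $P$ of $\Per\L$ of rank $k-1$, and choose $q\in\N^k$ outside $\QQ P$ with all coordinates positive. Then $H:=P\oplus\Z q$ has finite index in $\Z^k$.

Let $E$ be the finite directed graph with vertices $\L^0$ and edges $\L^q$, and let $B:=\bigoplus_{j\in\Z}A_{jq}$. The elements $p_v$, $s_\l$ and $s_\l^*$ with $\l\in\L^q$ satisfy the relations of $L_K(E)$. The resulting graded homomorphism $L_K(E)\to B$ is injective by the graded-uniqueness theorem. It is also surjective: since the coordinates of $q$ are positive, (KP4) rewrites each $s_\l s_\mu^*\in B$ as a sum of terms in which both paths have degree in $\N q$.

By Lemma~\ref{central},
\[
A_H:=\bigoplus_{l\in H}A_l=\bigoplus_{l\in P}Bz_l\cong L_K(E)\otimes K[P],
\]
and this ring is coherent by \eqref{supercoh}.

Each coset of $H$ has a representative $p\in\N^k$, and
\[
\bigoplus_{l\in p+H}A_l=\bigoplus_{\l\in\L^p}s_\l A_H\cong\bigoplus_{\l\in\L^p}p_{s(\l)}A_H.
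\]
So $A$ is a finitely generated projective $A_H$-module. The kernel of an $A$-linear map $A^r\to A$ is therefore finitely generated over $A_H$, and hence over $A$.
\end{proof}

\section{Examples and applications}\label{secex}

We start with graphs for which counting edges is enough.

\begin{example}
Suppose that $\L$ has one vertex and $m_i$ edges of degree $e_i$, so that $\rho_i=m_i$. If the $m_i$ generate a nontrivial cyclic group, then its generator greater than $1$ is a rational root of an integer, and so is an integer. By Theorem~\ref{radii}, $\KP_K(\L)$ can be coherent only when all the $m_i$ are powers of one integer. For instance, no one-vertex $2$-graph with $(m_1,m_2)=(2,3)$ or $(6,12)$ has a coherent algebra, whatever its factorization rules. In particular, none of these algebras is Morita equivalent to the Leavitt path algebra of a finite graph.
\end{example}

\subsection{Coaligned graphs}

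We call a $k$-graph \emph{weakly coaligned} if, whenever $i\neq j$, each path $\l$ of degree $e_i+e_j$ is determined by its two final edges $\l(e_i,e_i+e_j)$ and $\l(e_j,e_i+e_j)$. This class contains the products of $1$-graphs and the $1$-coaligned graphs of Maloney and Willis \cite{MW}.

\begin{theorem}\label{coaligned}
Let $\L$ be a finite, strongly connected, weakly coaligned $k$-graph, and let $K$ be a field. The following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $\KP_K(\L)$ is coherent;
\item[\textnormal{(b)}] at most one of $\rho_1,\dots,\rho_k$ exceeds $1$;
\item[\textnormal{(c)}] $\Per\L$ has rank at least $k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $i\neq j$, and suppose that $x,y\in\L^\infty$ have the same images under $\sigma^{e_i}$ and under $\sigma^{e_j}$. Their initial segments of degree $e_i+e_j$ then have the same final edges, and so agree. Since also $\sigma^{e_i+e_j}x=\sigma^{e_i+e_j}y$, we get $x=y$. By induction on $N$,
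\begin{equation}\label{joint}
\sigma^{e_j}x=\sigma^{e_j}y\ \text{ and }\ \sigma^{Ne_i}x=\sigma^{Ne_i}y\ \Longrightarrow\ x=y.
\end{equation}
Now assume (a) and $\rho_i>1$. Corollary~\ref{tails} and \eqref{joint} show that $\sigma^{e_j}$ is injective for every $j\neq i$. The column sums of $M_j$ are then at most $1$, so $\rho_j=1$. This proves (b).

To see that (b) implies (c), suppose that $\rho_j=1$. The row sums of $M_j$ are at least $1$, and $\xi M_j=\xi$ forces them all to equal $1$. As $M_j$ has no zero column, it is a permutation matrix.

Put $u:=(1,\dots,1)$. For $\l\in\L^u$, let $f$ be the unique edge of degree $e_j$ with range $s(\l)$, and define $\theta(\l)\in\L^u$ by factoring $\l f=f'\theta(\l)$. Here $f'$ is the unique edge of degree $e_j$ with source $r(\theta(\l))$. So $\theta(\l)$ determines $\l$, and $\theta$ is a permutation of the finite set $\L^u$, say of order $r$. For $x\in\L^\infty$ and $p\in\N^k$ we have
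\[
(\sigma^{e_j}x)(p,p+u)=\theta\big(x(p,p+u)\big).
\]
Hence $\sigma^{re_j}$ is the identity, and $re_j\in\Per\L$. This applies to at least $k-1$ values of $j$, so (c) holds.

Finally, (c) implies (a) by Theorem~\ref{periodic}.
\end{proof}

\begin{example}
Coherence does depend on the factorization rules. Take one vertex, edges $f_i$ of degree $e_1$ and edges $g_i$ of degree $e_2$, where $i\in\Z/2$. By \cite[\S6]{KP}, each of the rules
\[
f_ig_j=g_if_j\qquad\text{and}\qquad f_ig_j=g_if_{i+j}
\]
defines a $2$-graph, and both graphs have $\rho_1=\rho_2=2$.

Under the first rule, the edges $x(p,p+e_1)$ and $x(p,p+e_2)$ of an infinite path carry the same subscript $c(p)$, and $c(p+e_1)=c(p+e_2)$. So $\sigma^{e_1}=\sigma^{e_2}$, and the algebra is coherent by Theorem~\ref{periodic}. Under the second rule, the final edges $g_j$ and $f_{i+j}$ determine $i$ and $j$. This graph is weakly coaligned, and its algebra is not coherent.
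\end{example}

\subsection{Tensor products}

For tensor products we can treat arbitrary finite directed graphs, including those with sources or sinks. We keep our conventions for paths, so that the relation (KP4) of $L_K(E)$ is imposed, for edges, at the vertices which receive edges. A cycle has an \emph{entry} if one of its vertices receives an edge not on the cycle; in the opposite convention this is an exit.

\begin{theorem}\label{tensor}
Let $E_1,\dots,E_k$ be nonempty finite directed graphs, let $c$ be the number of them which contain a cycle with an entry, and let
\[
A:=L_K(E_1)\otimes\cdots\otimes L_K(E_k).
\]
Then $A$ is coherent if and only if $c\leq1$. When $c\geq2$, there is an $A$-module of type $\FP_{c-1}$ which is not of type $\FP_c$.
\end{theorem}

\begin{proof}
If no cycle of a finite graph $E$ has an entry, then $L_K(E)$ is a finite product of matrix algebras over $K$ and $K[x^{\pm1}]$ \cite{AAS}. So when $c\leq1$, the algebra $A$ is a finite product of matrix rings over rings of the form \eqref{supercoh}, and is coherent.

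Suppose that $c\geq2$, and number the graphs so that, for $i\leq c$, $E_i$ has a cycle $\mu_i$ with an entry. Let $v_i:=r(\mu_i)$, and let $a_i$ be left multiplication by $s_{\mu_i}^*$ on $N_i:=p_{v_i}L_K(E_i)$. Then $a_i$ is surjective and homogeneous of nonzero degree. It kills $p_{v_i}-s_{\mu_i}s_{\mu_i}^*$, which is nonzero because of the entry.

Put $T_i:=\bigcup_r\ker a_i^r$ and $F_i:=N_i/T_i$. The $K[a_i]$-module $T_i$ is nonzero, divisible and $a_i$-power torsion, so it is a direct sum of copies of $K[a_i^{\pm1}]/K[a_i]$. On $F_i$ the operator $a_i$ is bijective, and the grading makes $F_i$ a free $K[a_i^{\pm1}]$-module.

Let $X$ be the tensor product of the remaining $k-c$ algebras, and put
\[
N:=N_1\otimes\cdots\otimes N_c\otimes X.
\]
This is a finitely generated projective $A$-module, on which $S:=K[a_1,\dots,a_c]$ acts by $A$-linear maps. For an $S$-module $Y$, write $H_*(Y)$ for the homology of the Koszul complex of $a_1-a_2,\dots,a_1-a_c$ on $Y$. This complex lies in degrees $0$ to $c-1$.

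The module $N$ has a finite filtration whose subquotients are the $S$-modules $Y_1\otimes\cdots\otimes Y_c\otimes X$ with each $Y_i\in\{T_i,F_i\}$. There are three cases.
\begin{enumerate}
\item If $Y_i=F_i$ and $Y_j=T_j$ for some $i$ and $j$, then $a_i-a_j$ acts invertibly, because $a_i$ is invertible and $a_j$ is locally nilpotent. Since $a_i-a_j$ annihilates the Koszul homology, that homology vanishes.
\item The top quotient, with every $Y_i=F_i$, is free over $K[a_1^{\pm1},\dots,a_c^{\pm1}]$. Our sequence is regular on this ring, so the homology is concentrated in degree $0$.
\item The bottom submodule $T$, with every $Y_i=T_i$, is a nonzero direct sum of copies of the graded dual of $S$. By self-duality of the Koszul complex, its homology is concentrated in degree $c-1$. There it is a direct sum of copies of the graded dual of $S/(a_1-a_2,\dots,a_1-a_c)\cong K[a_1]$.
\end{enumerate}
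The long exact sequences now give $H_j(N)=0$ for $0<j<c-1$, and $H_{c-1}(N)\cong H_{c-1}(T)$. Thus $a_1$ is an $A$-linear endomorphism of $H_{c-1}(N)$ which is locally nilpotent but not nilpotent. It follows that $H_{c-1}(N)$ is not finitely generated over $A$.

The Koszul complex on $N$ is therefore the beginning of a resolution of $H_0(N)$, with finitely generated projective terms in degrees $0,\dots,c-1$, and its last differential has a kernel which is not finitely generated. By Schanuel's lemma \cite[\S VIII.4]{Br}, $H_0(N)$ has type $\FP_{c-1}$ but not type $\FP_c$. In particular, $A$ is not coherent.
\end{proof}

\begin{remark}
Taking each $E_i$ to be a vertex with two loops gives the assertions about $L_2^{\otimes k}$ in the introduction. It follows that $L_2\otimes L_2$ cannot be used as a regular supercoherent coefficient ring in the way that $L_2$ is used in \cite{AC}. The modules in Theorem~\ref{tensor} are analogues of the subgroups of products of free groups with which Stallings \cite{St} and Bieri \cite{Bi} separated the finiteness properties of groups.
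\end{remark}

\begin{remark}\label{gap}
We have not decided whether the converse of Theorem~\ref{periodic} holds for every finite strongly connected $k$-graph. It holds for weakly coaligned graphs by Theorem~\ref{coaligned}. In a counterexample the spectral radii would have to generate a cyclic group, and \eqref{nested} would have to hold whenever $\rho^m>\rho^n$. The natural place to look is among $2$-graphs whose shifts are $\sigma$ and $\phi\sigma^r$, where $\sigma$ is a one-sided full shift and $\phi$ is an automorphism of $\sigma$ of infinite order. For such a pair the fibres are exactly nested, and Theorem~\ref{fibres} gives no obstruction.
\end{remark}

\end{document}
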